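\documentclass[preprint]{revtex4}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{Exact inventory statistics of the Naming Game on complex networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The number of words stored by an agent in the Naming Game has been described as exponentially distributed on homogeneous networks, and as half-normal for the hubs of heterogeneous ones. These laws rest on an approximate master equation with a free parameter. We derive the exact master equation, with proofs, for uncorrelated networks of $N$ nodes with degrees of comparable order and average degree $\langle k\rangle$ between $N^{o(1)}$ and $N^{1/2-\eps}$. It has no free parameter and includes the transient. Successes turn out to be echoes: a word is repeated along an edge that it has already crossed. On homogeneous networks the stationary law of $a=n/\langle k\rangle$, where $n$ is the inventory size, is not exponential and has the tail $a^{-2\bar a}e^{-2a}$, with $\bar a$ its mean. For hubs the half-normal law is recovered, with a squared width proportional to $k\langle k\rangle/\log(k/\langle k\rangle)$.
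\end{abstract}
\maketitle

\section{Introduction}

The Naming Game describes how a population can agree on a name for an object through pairwise conversations \cite{steels,baronchelli}. Unlike models of imitation, it involves memory. An agent collects candidate words in an inventory, and discards all but one when a conversation succeeds. The basic microscopic observable is therefore the probability $\mathcal P_n(k|t)$ that an agent of degree $k$ stores $n$ words at time $t$.

Dall'Asta and Baronchelli \cite{micro} studied this distribution in the reorganization region that precedes consensus. They assumed that neighboring inventories are uncorrelated, and solved the resulting master equation in an adiabatic approximation. They obtained an exponential law on homogeneous networks and a half-normal law for hubs. Both contain a number $C(t)$ of accessible words, which the theory leaves undetermined. Correlations between inventories were later singled out as the obstacle to an exact treatment \cite{indepth}.

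Simulations on networks \cite{nets} show a plateau of the total memory, and a memory per node growing roughly as $\sqrt k$. The same work explains the success rate at very short times by the repeated use of an edge. Rigorous results concern the version with two words \cite{lanchier} and the complete graph, where Foxall \cite{foxall} proved that about $N/2$ words survive up to time $N^{1/2-\eps}$. To our knowledge, the inventory distribution on a network of large degree has not been determined.

Here we determine it for a class of networks that includes Erd\H os--R\'enyi graphs and random graphs with prescribed expected degrees. We prove that the repeated use of an edge, identified in Ref.~\cite{nets} at short times, accounts for almost all successes, even after each agent has cleared its inventory many times. The correlations neglected in Ref.~\cite{micro} are thus the leading effect. Keeping them gives a closed equation, which corrects the exponential law and fixes the width of the half-normal one.

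Section~\ref{model} defines the model and the networks. Section~\ref{results} states the results. The master equation is derived in Section~\ref{derivation} and analyzed for homogeneous networks and for hubs in Section~\ref{cases}. Section~\ref{conclusions} discusses what remains open.

\section{The model}\label{model}

We study the direct minimal Naming Game \cite{baronchelli,nets} on a connected graph of $N$ nodes, starting from empty inventories. Each agent speaks at rate one to a uniformly chosen neighbor, so a unit of time contains $N$ interactions on average. The rules are:
\begin{itemize}
\item the speaker utters a uniformly chosen word of its inventory, first inventing and storing a new word if the inventory is empty;
\item if the hearer holds that word, both agents erase all their other words (\emph{success});
\item if not, the hearer stores it (\emph{failure}).
\end{itemize}
We write $n_v$ for the inventory size of $v$, $N_w=\sum_v n_v$ for the total memory, and $N_d$ for the number of different words.

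Let $\partial v$ be the set of neighbors of $v$, $k_v$ its degree, $z=\langle k\rangle$ and $\kappa_v=k_v/z$. Agent $v$ hears at rate $r_v=\sum_{u\in\partial v}1/k_u$. Let $P(x,y)=1/k_x$, for $y\in\partial x$, be the transition matrix of the random walk. We take $N\to\infty$ along any sequence of graphs such that, for fixed $K>1$ and $0<\eps<1/4$:
\begin{itemize}
\item[(H1)] $1/K\le\kappa_v\le K$, and the empirical law of the $\kappa_v$ converges to a law $p$, necessarily of mean one;
\item[(H2)] $\log z/\log\log N\to\infty$ and $z\le N^{1/2-\eps}$;
\item[(H3)] two distinct nodes have at most $z^{1-\eps}$ common neighbors;
\item[(H4)] apart from the simple eigenvalue $1$, all eigenvalues of $P$ have modulus at most $z^{-\eps}$.
\end{itemize}

Consider, for instance, independent edges with probabilities proportional to the product of the expected degrees, and let the expected degrees satisfy (H1) and (H2). Chernoff bounds show that, with probability tending to one, the degrees are concentrated and two nodes have at most $\log N$ common neighbors. Moreover, the normalized Laplacian is within $O(\sqrt{\log N/z})$ in norm of that of the expected graph \cite[Theorem 3.1]{oliveira}, which gives (H4). Erd\H os--R\'enyi graphs correspond to $p=\delta_1$.

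\section{Results on agents activity}\label{results}

We first explain where the equation comes from. Let the \emph{age} $A_v$ be the time since the last success of $v$, or since time zero if there was none. Then $n_v\simeq r_vA_v\simeq\kappa_vA_v$. Each failure on an edge $uv$ leaves a word common to $u$ and $v$, which both keep until one of them succeeds. The two agents therefore share about
\begin{equation}\label{overlap}
\left(\frac1{k_u}+\frac1{k_v}\right)\min(A_u,A_v)
\end{equation}
words. Each is repeated along the edge at rate $1/(k_un_u)+1/(k_vn_v)$, and such an echo is a success.

In the variables $a=A/z$ and $s=t/z$, summing over neighbors leads to the reset rate
\begin{align}
h(\kappa,a,s)&=\int \mathcal W(\kappa,a;\kappa',b)\,\rho(\kappa',b,s)\,db\,p(d\kappa'),\label{h}\\
\mathcal W(\kappa,a;\kappa',b)&=(\kappa+\kappa')\min(a,b)\left[\frac1{\kappa^2a}+\frac1{\kappa'^2b}\right],\label{W}
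\end{align}
with the convention $0/0=1$. Here $\rho(\kappa,\cdot,s)$ is the law of an age that grows at unit speed and returns to zero at rate $h$:
\begin{equation}\label{master}
\partial_s\rho+\partial_a\rho=-h\rho,\qquad
\rho(\kappa,0,s)=\int h\rho\,da,\qquad
\rho(\kappa,\cdot,0)=\delta_0 .
\end{equation}

Since $\mathcal W$ is bounded, $h$ is Lipschitz in $\rho$ for the total variation distance. Picard iteration then gives a unique solution, for this or any other initial law. The solution is Lipschitz in $\kappa$ in total variation, because $h$ is Lipschitz in $\kappa$. Below, $\E_s$ denotes the average over $p(d\kappa)\rho(\kappa,a,s)\,da$.

\begin{theorem}\label{main}
Assume (H1)--(H4) and fix $s>0$. For every bounded continuous $F$,
\[
\frac1N\sum_vF\!\left(\frac{k_v}{z},\frac{n_v(sz)}{k_v}\right)\longrightarrow \E_sF(\kappa,a)
\]
in probability. Also in probability, $N_w(sz)/(Nz)\to\E_s[\kappa a]$, and the number of successes up to time $sz$, divided by $N$, tends to $\frac12\int_0^s\E_{s'}[h]\,ds'$.
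\end{theorem}

In the sense of this theorem, $\mathcal P_n(k|t)\simeq k^{-1}\rho(k/z,n/k,t/z)$. The network enters only through its degree distribution. The next two theorems describe the cases considered in Ref.~\cite{micro}.

\begin{theorem}[Homogeneous networks]\label{hom}
For $p=\delta_1$ the master equation has a unique stationary solution $\rho_\infty$, and the solution at time $s$ is within $1/(1+2s)$ of it in total variation. The decay rate $h=-\rho_\infty'/\rho_\infty$ satisfies $2<h(a)\le2+2e^{-1/2}$, and tends to $2$ as $a\to0$ and as $a\to\infty$. In particular, $\rho_\infty$ is not exponential. Its mean $\bar a$ lies between $0.31$ and $0.5$, and
\[
\rho_\infty(a)\sim\mathrm{const}\cdot a^{-2\bar a}e^{-2a}\qquad(a\to\infty).
\]
\end{theorem}

\begin{theorem}[Hubs]\label{hub}
Fix $s,\kappa_0,\alpha,C_0>0$. Let $p$ be any law of mean one, with bounded support in $[\kappa_0,\infty)$ and $\int\kappa^{1+\alpha}dp\le C_0$. Then $c(s)=\E_s[h/\kappa^2]$ is bounded away from $0$ and $\infty$. As $\kappa\to\infty$, the law of $a\sqrt{c(s)\kappa\log\kappa/2}$ under $\rho(\kappa,\cdot,s)$ converges to the half-normal law $\sqrt{2/\pi}\,e^{-x^2/2}dx$. Both statements are uniform in $p$.
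\end{theorem}

The uniformity covers power-law degree distributions of exponent larger than two, with an arbitrarily high cutoff. In the original variables, the inventory of a hub is half-normal with squared width
\begin{equation}\label{width}
\frac{2k\langle k\rangle}{c(s)\log(k/\langle k\rangle)} .
\end{equation}
This takes the place of the free parameter $C(t)$ of Ref.~\cite{micro}.

\section{Derivation of the master equation}\label{derivation}

We first show that successes other than echoes are negligible. This requires a bound on the number of agents reached by a word, a quantity also used by Foxall \cite{foxall} on the complete graph. We then prove the mean-field closure.

\subsection{Preliminary estimates}

Fix a horizon $T=s_*z$, and put $\Lambda=(\log N)^2$. Small constants $\eta$ and $\delta\le\eps$ will be chosen in Section~\ref{spread}. Set
\[
\ell=z^{1-\delta},\qquad \Gamma=\delta\log z .
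\]
Constants $C$ may depend on $K,\eps,s_*$, but not on $\eta$ or $\delta$, and $N$ is large given all of these. We write $X\preceq Y$ when $X\le(\log N)^CY$. By (H2), such factors are $z^{o(1)}$. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability smaller than every power of $1/N$. Polynomially many such events can be intersected.

Let $X$ be an increasing jump process with $X_0=0$, jumps at most $b$, and compensator (integrated mean rate of increase) $\tilde X$. Since $e^x-1\le2x$ on $[0,1]$, the process $\exp[(X-2\tilde X)/b]$ is a supermartingale. Hence, w.o.p.,
\begin{equation}\label{count}
X_t\le2\tilde X_t+b\Lambda\quad\text{for all }t .
\end{equation}

We regard an agent with an empty inventory as holding the word it would invent, so that $n_v=1$. It drops this word if it hears before speaking. This does not change the dynamics. The size $n_v$ now exceeds by $0$ or $1$ the number of words heard during the last $A_v$ units of time. Let $H_w(t)$ be the set of agents that have held the word $w$ at some time up to $t$.

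A \emph{match} is an edge $xy$ together with a word $w$ held by both $x$ and $y$. A success is the utterance of a match along its edge. The match is \emph{direct} at time $t$ if $w$ was uttered along $xy$ during
\begin{equation}\label{window}
\bigl(\,t-\min(A_x,A_y)+\ell,\ t\,\bigr],
\end{equation}
and \emph{indirect} otherwise. Successes are classified in the same way.

Let $\tau$ be the smaller of $T$ and the first time at which one of the following fails:
\begin{itemize}
\item[(a)] in every elapsed interval, of length $L$ say, each agent $v$ has heard $r_vL\pm(\sqrt{\Lambda L}+\Lambda)$ times and has spoken at most $2L+\Lambda$ times;
\item[(b)] each agent has had at most $5\Lambda$ successes;
\item[(c)] $|H_w|\le z^{1+\eps}$ for each $w$;
\item[(d)] for each $v$, at most $z^{1-\delta/2}$ indirect successes have involved a neighbor of $v$.
\end{itemize}
Poisson tail bounds give (a) on $[0,T]$ w.o.p. We will show that $\tau=T$ w.o.p. Once an estimate has been proved w.o.p.\ up to $\tau$, we also stop the process when it fails. This changes $\tau$ only with negligible probability.

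Before $\tau$, an agent has held at most $Cz$ words in all. Moreover $n_v\ge A_v/C$ when $A_v\ge C\Lambda$, and $n_v=r_vA_v(1+o(1))$ when $A_v\ge\Lambda^2$. With (b), this gives $\int_0^\tau dt/n_v\preceq1$. Consequently, for every word $w$, every directed edge $x\to y$ and $t\le\tau$,
\begin{equation}\label{budget}
\int_0^t(\text{rate at which $x$ utters $w$ to $y$})\,dt'\ \preceq\ \frac{\mathbf 1\{x\in H_w(t)\}}{z}.
\end{equation}

\subsection{Transition rates}

Let $M_{xy}$ be the number of interactions on the edge $xy$, in either direction, during the window (\ref{window}). All of them were failures, and they involved distinct words. Thus $M_{xy}$ is exactly the number of direct matches on this edge. Before $\tau$, direct successes with speaker $x$ and hearer $y$ occur at rate $M_{xy}/(k_xn_x)=(1+o(1))\sigma_{x\to y}$, where
\begin{equation}\label{sigma}
\sigma_{x\to y}=\frac{M_{xy}}{k_xr_xA_x}.
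\end{equation}

\begin{lemma}\label{direct}
Before $\tau$, for each $x$, we have $\sum_y\sigma_{x\to y}\le C/z$ and $\sum_y\sigma_{y\to x}\le C\Gamma/z$.
\end{lemma}

\begin{proof}
The first sum vanishes if $A_x\le\ell$. Otherwise $\sum_yM_{xy}\le CA_x$ by (a). For the second sum, an interaction at time $t'$ counted in $M_{xy}$ has $A_y\ge\ell+t-t'$. Cut the past into intervals of length $\ell$, each containing at most $C\ell$ interactions of $x$. The sum is then at most $(C/z)\sum_{j\le1+T/\ell}1/j\le C\Gamma/z$.
\end{proof}

To control indirect successes, we show that each word is spread thinly over the network.

\begin{lemma}\label{thin}
W.o.p., up to $\tau$ and for all $w$ and $v$,
\[
m_w(v):=|\partial v\cap H_w|\preceq1,\qquad
\sum_{x\in H_w\setminus\{v\}}|\partial x\cap\partial v|\preceq z^{1-\eps}.
\]
\end{lemma}

\begin{proof}
Put $S_j=\sum_{x\in H_w}P^j(v,x)$. This sum increases by $P^j(v,y)$ when a new agent $y$ hears $w$. By (\ref{budget}), its compensator is
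\[
\preceq\sum_{x\in H_w}\sum_{y\in\partial x}P^j(v,y)/z\le KS_{j+1}.
\]
Therefore (\ref{count}) gives
\begin{equation}\label{descent}
S_j\preceq S_{j+1}+\max_yP^j(v,y).
\end{equation}

Take $R=\lceil3/\eps\rceil$. By (H4) and (H2), $P^R(v,y)\le K/N+Kz^{-3}\le2Kz^{-2-4\eps}$. Hence $S_R\le2Kz^{-1-3\eps}$ by (c). By (H3), $P^2(v,y)\le Cz^{-1-\eps}$ for $y\ne v$, while $P^2(v,v)\le C/z$. It follows that $P^j(v,y)\le Cz^{-1-\eps}$ for all $y$ and all $j\ge3$. Iterating (\ref{descent}) downwards from $R$ gives $S_3\preceq z^{-1-\eps}$.

The argument for (\ref{descent}) also applies to $S_2$ with the term $x=v$ omitted, the maximum being then over $y\neq v$. This sum is thus $\preceq z^{-1-\eps}$, which is the second claim. Finally $S_1\preceq S_2+1/z\preceq1/z$, which is the first.
\end{proof}

\begin{lemma}\label{indirect}
W.o.p., for each $v$, the rate of indirect successes involving $v$, integrated up to $\tau$, is $\preceq z^{-\delta}$.
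\end{lemma}

\begin{proof}
By (\ref{budget}), it suffices to show that the number of pairs $(y,w)$ that ever form an indirect match with $v$ is $\preceq z^{1-\delta}$. Such a pair can first appear in four ways. In each case we bound a compensator by (a), (b) or (\ref{budget}), and then apply (\ref{count}).

(i) \emph{The word crosses $vy$ while one endpoint has age at most $\ell$.} By (b), each agent spends a time $\preceq\ell$ at such ages. The count is $\preceq\ell=z^{1-\delta}$.

(ii) \emph{The neighbor $y$ learns $w$ from some $x\ne v$, while $v$ holds it.} The count is
\[
\preceq1+\frac1z\sum_{w:\,v\in H_w}\ \sum_{x\in H_w\setminus\{v\}}|\partial x\cap\partial v|\preceq z^{1-\eps},
\]
by Lemma~\ref{thin}, since at most $Cz$ words enter the outer sum.

(iii) \emph{The agent $v$ learns $w$ from some $x\ne y$, while $y$ holds it.} Such an utterance creates at most $m_w(v)-1$ pairs, and has at most $m_w(v)$ possible speakers. The count is thus $\preceq1+Q/z$, where $Q=\sum_wm_w(v)(m_w(v)-1)$. Initially $Q=0$, and it increases by $2m_w(v)$ when a neighbor of $v$ joins $H_w$. Hence
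\[
Q\preceq1+\frac1z\sum_wm_w(v)\sum_{x\in H_w}|\partial x\cap\partial v|
\preceq1+z^{-\eps}\sum_wm_w(v)+\sum_{w:\,v\in H_w}m_w(v),
\]
where the last term comes from $x=v$. Since $\sum_wm_w(v)\le Cz^2$, we get $Q\preceq z^{2-\eps}$. The count is $\preceq z^{1-\eps}$.

(iv) \emph{A direct match survives a success of one endpoint.} That success must be on the word $w$. The successes of $v$ create $\preceq1$ pairs in all, by (b) and Lemma~\ref{thin}. Any other success creates at most two pairs. It requires $v\in H_w$, a participant $y\in\partial v\cap H_w$, and a partner in $\partial y\cap H_w$. There are $\preceq z$ choices of the word, the participant and the partner, so the count is $\preceq1$.
\end{proof}

\subsection{Spreading of a single word}\label{spread}

It remains to justify (c). A copy of a word is uttered more often when it sits in a small inventory. We therefore weight it by an estimate of its future offspring, like the reproductive value of an age-dependent branching process.

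\begin{lemma}\label{growth}
If $\delta$ is small enough, then w.o.p.\ $|H_w(\tau)|\preceq z^{1+3\eps/4}$ for all $w$.
\end{lemma}

\begin{proof}
Let $B=1+\eps/2$ and $t_1=\eta z/\Gamma$, and let $t_0$ be a large integer depending on $\eta$. Define
\[
\theta(t)=(1+\eta)\min\{\max(t,t_0),t_1\},\qquad
\Phi_v=\log(r_v\theta)-\psi(n_v).
\]
Here $\psi$ is the digamma function, so $\psi(n+1)-\psi(n)=1/n$ and $\log n-1/n\le\psi(n)\le\log n$. Write $\Phi^+=\max(\Phi,0)$.

\emph{Step 1.} We claim that w.o.p., for $t_0\le t<\tau$ and all $x$,
\begin{equation}\label{env}
\frac1{k_x}\sum_{y\in\partial x}\Phi_y^+\le C\eta .
\end{equation}

Consider first the neighbors that have had a success. Apply Lemma~\ref{direct} and (\ref{count}) to time intervals with integer endpoints, and add the indirect successes allowed by (d). For every $L\ge z^{1-\delta/2}$, this shows that a fraction at most $C\Gamma L/z$ of $\partial x$ has succeeded during the last $L$ units of time. Since $\Phi_y\le C\log z$, those of age below $z^{1-\delta/2}$ contribute $o(1)$ to (\ref{env}). The others have $\Phi_y^+\le\log^+(2\theta/A_y)$, and contribute at most
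\[
\int_0^\infty \frac{C\Gamma}{z}\,2\theta e^{-\xi}\,d\xi\le C\eta .
\]

Now consider a neighbor $y$ with no success, and put $j=\lfloor\min(t,t_1)\rfloor$. Then $\Phi_y\le4\eta$, unless $y$ heard fewer than $(1-\eta)r_y(j+1)$ times in $[0,j]$. By (a), there is no such exception if $j\ge\Lambda^2$. For smaller $j$ the exceptions are independent, each of probability at most $e^{-j/C_\eta}$. W.o.p.\ their fraction is at most $2e^{-j/C_\eta}+C\Lambda/z$. Each has $\Phi_y\le C+\log j$, so together they contribute at most $\eta$ if $t_0$ is large. This proves (\ref{env}).

\emph{Step 2.} Fix $w$ and set
\[
Z=\sum_{v\in H_w}\kappa_v^{-1}\bigl(1+B\,\Phi_v^+\,\mathbf 1\{v\text{ now holds }w\}\bigr)\ \ge\ |H_w|/K .
\]
Between interactions, $\dot Z\le B(\dot\theta/\theta)Z$. For $t\ge t_0$, each present holder $x$ has two further effects.

First, $x$ utters $w$ to each neighbor $y$ at rate $1/(k_xn_x)$. If $y$ lacks $w$, then $Z$ grows by at most $\kappa_y^{-1}(1+B\Phi_y^+)$. If $y$ holds $w$, then $Z$ grows by at most $C\log z$, and only $\preceq1$ neighbors do so. Since $\sum_{y\in\partial x}1/(k_x\kappa_y)=r_x/\kappa_x$, the bound (\ref{env}) shows that the mean rate of increase is at most
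\begin{equation}\label{gain}
\kappa_x^{-1}(1+C\eta)\,r_x/n_x .
\end{equation}

Second, $x$ hears words other than $w$ at rate $r_x(1-o(1))$. Each time, $n_x$ grows by one or $x$ loses $w$. Thus $Z$ drops by at least $\kappa_x^{-1}B\min(\Phi_x^+,1/n_x)$. No other interaction increases $Z$.

Choose $\eta$ so that $1+C\eta<B$ in (\ref{gain}). If $\Phi_x\ge1/n_x$, the loss then exceeds the gain by a fixed factor. If $\Phi_x<1/n_x$, then $n_x+1>r_x\theta$, and the gain is at most $2\kappa_x^{-1}(1+C\eta)/\theta$. By (a), this second case cannot occur for $\Lambda^2\le t\le t_1$. For $t<t_0$, the gain is at most a constant $C_\eta$ per holder.

Accordingly, let $g(t)$ equal $C_\eta$, $3B/t$, $B/t$ and $2B/t_1$ on the four successive intervals delimited by $t_0$, $\Lambda^2$ and $t_1$. Put $\beta(t)=\Lambda^{-1}\exp(-\int_0^tg)$. Each jump bound $\Delta$ used above has $\beta|\Delta|=o(1)$, so $e^{\beta\Delta}-1=\beta\Delta(1+o(1))$. The preceding estimates therefore make $\exp(\beta Z)$ a supermartingale up to $\tau$, with bounded initial value. W.o.p.\ $\beta Z\le\Lambda$, and hence
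\[
Z\le\Lambda^2\exp\Bigl(\int_0^Tg\Bigr)\preceq z^{B}e^{2BT/t_1}=z^{B+2Bs_*\delta/\eta}.
\]
Taking $\delta\le\eps\eta/(8Bs_*)$ completes the proof.
\end{proof}

Lemmas~\ref{direct} and \ref{indirect}, with (\ref{count}), show that w.o.p.\ each agent has had at most $4\Lambda$ successes at time $\tau$. They also show that each neighborhood has had $\preceq z^{1-\delta}$ indirect ones. Together with Lemma~\ref{growth}, this means that none of (a)--(d) fails at $\tau$. Thus $\tau=T$ w.o.p. Since successes are bounded by a Poisson number of interactions, the expected number of successes of any agent up to $T$ is at most $C\Lambda$.

\subsection{Validation of the mean-field closure}

We use the coupling method for propagation of chaos \cite{sznitman}, as adapted to age-dependent rates in Ref.~\cite{chevallier}. The additional difficulty here is that the rates (\ref{sigma}) are singular at small ages and depend on the history of each edge.

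Let $\omega_v$ be the total success rate of $v$. Give $v$ a second age $\hat A_v$, starting from zero and growing at unit speed, and put $\hat h_v=h(\kappa_v,\hat A_v/z,t/z)/z$. At each success of $v$, reset $\hat A_v$ with probability $\min(1,\hat h_v/\omega_v)$. Also reset it at rate $(\hat h_v-\omega_v)^+$ with a separate clock. Its total reset rate is $\hat h_v$, so $\hat A_v(sz)/z$ has exactly the law $\rho(\kappa_v,\cdot,s)$.

These auxiliary ages are nearly independent, by the following observation.

\begin{lemma}\label{decouple}
Consider $q$ counting processes in a common filtration. Suppose that the intensity of each is a bounded function of time and of its own past. For any functional $|F|\le1$ of their paths on $[0,T]$, the mean of $F$ differs from its mean for independent processes by at most $2(q+1)$ times the expected number of simultaneous jumps.
\end{lemma}

\begin{proof}
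Let $U$ be the conditional mean of $F$ given the past, computed for independent processes. Evaluate $U$ along the actual paths. Add its continuous variation to the increments that each jump would cause on its own. The result is a martingale, because the individual intensities are those of the independent system. It differs from the true variation of $U$ only at simultaneous jumps, by at most $2(q+1)$ at each.
\end{proof}

Let $\hat\sigma_{x\to y}$ be (\ref{sigma}) with both ages replaced by the auxiliary ones, also in the window (\ref{window}). Let $\tilde\sigma_{x\to y}$ be defined in the same way, but with the longer window $(t-\hat A_x+\ell,t]$.

\begin{lemma}\label{lln}
At time $t=sz$, for $0<s\le s_*$, the averages over $v$ of
\[
z\,\E\Bigl|\sum_{u\in\partial v}(\hat\sigma_{u\to v}+\hat\sigma_{v\to u})-\hat h_v\Bigr|
\qquad\text{and}\qquad
z\,\E\Bigl(\sum_{u\in\partial v}\tilde\sigma_{u\to v}-\frac Cz\Bigr)^+
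\]
tend to zero, and are bounded uniformly in $s$.
\end{lemma}

\begin{proof}
Fix $v$, and put $Y_u=z^2(\hat\sigma_{u\to v}+\hat\sigma_{v\to u})$. This is a function of $\hat A_u$, $\hat A_v$ and the Poisson process of interactions on $uv$. That process has $O(1)$ points on average up to $T$, so capping the count at $\Lambda$ has a negligible effect. Then $Y_u\preceq z^\delta$. Let $\bar Y_u$ be the mean of $Y_u$ given $\hat A_v$, computed as if these three processes were independent.

For $u\neq u'$, the product $(Y_u-\bar Y_u)(Y_{u'}-\bar Y_{u'})$ involves five processes, and has mean zero if they are independent. They jump simultaneously only at successes on $uv$, $u'v$ or $uu'$. Summed over $u$ and $u'$, the expected number of these successes is at most $Cz\Lambda$. Lemma~\ref{decouple} gives
\[
\E\Bigl[\frac1z\sum_u(Y_u-\bar Y_u)\Bigr]^2\preceq z^{2\delta-1}\to0 .
\]

With $a=\hat A_v/z$, and up to the negligible effect of the cap,
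\[
\bar Y_u=\Bigl(\frac1{\kappa_u}+\frac1{\kappa_v}\Bigr)\int\bigl(\min(a,b)-z^{-\delta}\bigr)^+
\Bigl[\frac1{\kappa_vr_va}+\frac1{\kappa_ur_ub}\Bigr]\rho(\kappa_u,b,s)\,db\le C .
\]
Since $h$ is bounded, the ages have bounded densities on $(0,s)$. Dropping $z^{-\delta}$ therefore costs $o(1)$ in expectation.

By (H4), for any bounded function $f$ on the nodes,
\[
\frac1N\sum_v\kappa_v\Bigl(Pf(v)-\frac1N\sum_u\kappa_uf(u)\Bigr)^2\le z^{-2\eps}\|f\|_\infty^2 .
\]
Apply this to a finite net of Lipschitz functions of $\kappa$. On average over $v$, the empirical law of $\kappa$ on $\partial v$ then tends to $\kappa\,p(d\kappa)$, uniformly over test functions with bounded norm and Lipschitz constant. The test function $1/\kappa$ gives $r_v-\kappa_v\to0$ on average. After replacing $r$ by $\kappa$, the expression for $\bar Y_u$ is such a test function of $\kappa_u$, uniformly in $a$. Since $\kappa\kappa'(1/\kappa+1/\kappa')=\kappa+\kappa'$, we obtain $z^{-1}\sum_u\bar Y_u-h(\kappa_v,a,s)\to0$ on average.

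For the second quantity, use the same variance estimate with $Y_u=z^2\tilde\sigma_{u\to v}$. Again $\bar Y_u\le C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\mathcal D=\{v:A_v\neq\hat A_v\}$. An agent outside $\mathcal D$ enters it at rate $|\omega_v-\hat h_v|$. On edges that avoid $\mathcal D$ we have $\sigma=\hat\sigma$. Before $\tau$, we bound the contribution of the remaining edges in three parts:
\begin{itemize}
\item The terms $\sigma_{x\to y}$ with $x\in\mathcal D$ sum to at most $C|\mathcal D|/z$, by Lemma~\ref{direct}.
\item If $x\notin\mathcal D$ and $y\in\mathcal D$, then $\sigma_{x\to y}\le\tilde\sigma_{x\to y}$. These terms sum to at most $C|\mathcal D|/z$, plus the errors in Lemma~\ref{lln}.
\item The terms $\hat\sigma$ on edges meeting $\mathcal D$ sum to at most $\sum_{v\in\mathcal D}\hat h_v\le C|\mathcal D|/z$, plus the errors in Lemma~\ref{lln}.
\end{itemize}
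Replacing the direct rates by $\sigma$ costs $o(N/z)$ in total, by Lemma~\ref{direct}. Indirect successes are controlled by Lemma~\ref{indirect}.

Let $\Delta(t)$ be the expected fraction of agents that have entered $\mathcal D$ by time $t\wedge\tau$. We have shown that
\begin{equation}\label{gronwall}
\Delta(t)\le\frac1N\,\E\int_0^{t\wedge\tau}\sum_v|\omega_v-\hat h_v|\,dt'\le\frac Cz\int_0^t\Delta(t')\,dt'+o(1).
\end{equation}
By Gronwall's inequality, $\Delta(T)\to0$, and so does the middle term.

Two auxiliary ages jump together only at a success between the two agents. Averaged over all pairs, the expected number of such jumps is at most $C\Lambda/N$. By Lemma~\ref{decouple}, the empirical average of a bounded functional of $\kappa_v$ and the path of $\hat A_v$ thus has vanishing variance. Hence the empirical law of $(\kappa_v,\hat A_v/z)$ converges to $p\rho$, and the same holds for the true ages.

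By (a), $n_v/k_v=(r_v/\kappa_v)A_v/z+o(1)$ is bounded, and $r_v/\kappa_v\to1$ on average. This gives the first two claims. The number of successes has compensator $\frac12\int\sum_v\omega_v\,dt$ and martingale fluctuations $O(\sqrt N)$. The middle term of (\ref{gronwall}) lets us replace $\omega_v$ by $\hat h_v$, which gives the last claim.
\end{proof}

\section{Solution in two interesting cases}\label{cases}

\subsection{Homogeneous networks}

For $p=\delta_1$, the rate (\ref{h}) becomes
\begin{equation}\label{hhom}
h(a,s)=2+2\int\frac{\min(a,b)}{\max(a,b)}\,\rho(b,s)\,db .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{hom}]
Couple the age processes of two solutions so that they reset together as often as possible. Let $q(s)$ be the probability that they differ. When they agree, their rates differ by at most $2q$, since the ratio in (\ref{hhom}) lies in $[0,1]$. When they differ, they reset together at rate at least $2$. Thus
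\[
\dot q\le2q(1-q)-2q=-2q^2 .
\]
The evolution therefore does not increase total variation distances, and any two solutions are within $1/(1+2s)$ at time $s$. Comparing a solution with its time shifts shows that it is Cauchy. Its limit is stationary, and the same bound gives uniqueness and the rate of convergence.

The stationary density is $\rho_\infty(a)=\rho_\infty(0)\exp(-\int_0^ah)$. It is decreasing, hence a mixture of uniform laws on intervals $[0,L]$. For one such law, the integral in (\ref{hhom}) equals $L/(2a)$ if $a\ge L$, and $x(\frac12-\log x)$ if $x=a/L\le1$. Both are positive and at most $e^{-1/2}$, which gives the bounds on $h$. Dominated convergence gives its limits at $0$ and $\infty$.

Integration by parts gives $\int a\,h\,\rho_\infty\,da=1$. Hence $0.31<1/(2+2e^{-1/2})\le\bar a<1/2$. Finally, $\rho_\infty(a)\le\rho_\infty(0)e^{-2a}$, so (\ref{hhom}) gives $h(a)=2+2\bar a/a+O(e^{-a})$ for large $a$. Integrating yields the tail.
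\end{proof}

For large $s$, the total memory thus settles at $\bar aN\langle k\rangle$. The success rate settles at $\rho_\infty(0)/(2\langle k\rangle)$, between $1/\langle k\rangle$ and $1.61/\langle k\rangle$. The reset rate stays between $2$ and $3.22$, which is qualitatively consistent with the nearly flat rates measured in Ref.~\cite{micro}.

The assumption of uncorrelated inventories fails already at the level of scaling. By (c) and Theorem~\ref{main}, $N_d\ge Nz^{-\eps}/C$. The success probability $\langle n\rangle/N_d$ that it predicts is then $O(z^{-1-3\eps})$, whereas the true value is of order $1/z$.

\subsection{High-degree nodes}

\begin{proof}[Proof of Theorem~\ref{hub}]
Constants here depend only on $s,\kappa_0,\alpha,C_0$. From (\ref{W}) and $\int\kappa'dp=1$,
\begin{equation}\label{hhub}
h(\kappa,a,s)=\kappa\,\varphi_s(a)+O(1)\le C\kappa,\qquad
\varphi_s(a)=\int\frac{\min(a,b)}{\kappa'^2b}\,\rho(\kappa',b,s)\,db\,p(d\kappa').
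\end{equation}

We first study $c(s)$, which is the mean of $\mathcal W/\kappa^2\le C(1+\kappa')$ over two independent agents. It is therefore bounded above. It is at least $1/32$, because $\mathcal W\ge1/\max(\kappa,\kappa')$ and $p([0,2])\ge1/2$.

It is also continuous near $s$, uniformly in $p$. Indeed, by the moment bound, agents with relative degree above a large $K'$ contribute uniformly little. For the others, the probability of an age below $\sqrt u$, or of a reset in the next $u$ units of time, is at most $CK'\sqrt u$. Outside these events, the integrand changes by $O(K'\sqrt u)$ during that time.

An agent has age $b<s$ if it was reset at time $s-b$ and has survived since. By (\ref{hhub}), its reset rate is at most $C\kappa'$, and it survives with probability $1-O(\kappa'b)$. Therefore
\[
\int\kappa'^{-2}\rho(\kappa',b,s)\,p(d\kappa')=c(s-b)+O(b)\qquad(0<b<s).
\]
The atom at $b=s$ contributes $O(a)$ to $\varphi_s(a)$. As $a\to0$ we obtain
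\[
\varphi_s(a)=a\int_a^s\frac{c(s-b)}b\,db+O(a)=(c(s)+o(1))\,a\log\frac1a ,
\]
uniformly in $p$ and for times near $s$.

Now measure ages, and times relative to $s$, in the unit $\gamma=[2/(c(s)\kappa\log\kappa)]^{1/2}$. The rescaled reset rate $\gamma h(\kappa,\gamma x,s+\gamma u)$ tends to $x$, uniformly for bounded $x$ and $u$. Since $\varphi_s$ is nondecreasing, this rate is eventually at least $1/2$ for all $x\ge1$ and bounded $u$.

At rescaled time $-U$, the age thus exceeds $X$ with probability at most $e^{-(X-1)/2}$. Otherwise, it can be coupled on $[-U,0]$, with probability tending to one, to the age process of reset rate $x$. That process has survival function $e^{-x^2/2}$. By the renewal theorem, its law at time zero tends to $\sqrt{2/\pi}\,e^{-x^2/2}dx$ as $U\to\infty$, uniformly over initial ages at most $X$. Let $\kappa$, $U$ and $X$ tend to infinity in this order.
\end{proof}

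Since $n\simeq ka$, the squared width of the inventory distribution is $k^2\gamma^2$, which is (\ref{width}). The logarithm comes from neighbors that have recently succeeded. Their inventories are small, so they repeat themselves to the hub much more often than the others do.

\section{Conclusions}\label{conclusions}

We have proved that, under (H1)--(H4) and on the time scale $\langle k\rangle$, the inventories of the Naming Game obey the closed equations (\ref{h})--(\ref{master}). The overlap of two neighbors is governed by the smaller of their ages, as in (\ref{overlap}), and not by the product of their inventory sizes. As a result, the exponential law for homogeneous networks is only an approximation. The half-normal law for hubs is asymptotically exact, and its width is determined by the degree distribution and the time.

The results have three limits. They require a diverging average degree, and the hub limit is taken after $N\to\infty$. They concern times $t=s\langle k\rangle$ with $s$ arbitrarily large but fixed, so they say nothing about the final convergence or the power law reported there in Ref.~\cite{micro}. They also stop short of $\langle k\rangle\sim\sqrt N$. Two unrelated inventories should share about $\langle k\rangle^2/N$ words, which at that point becomes comparable to (\ref{overlap}). We expect the master equation to acquire an additional term there, but we have not proved this.

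\end{document}
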